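\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hS}{\widehat{\Sigma}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}

\begin{document}

\begin{center}
{\Large\sc Thin triangulations in arbitrary dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A triangulation of the cone $\R^m_{\ge0}\oplus\R^k$ is thin if its local $h$-polynomial vanishes. Gelfand, Kapranov and Zelevinsky, and also Stanley, asked for a description of thin triangulations, and Selyanin showed that they govern Arnold's monotonicity problem. For regular triangulations we give a local criterion for all $m$ and $k$: certain mixed derivatives of volumes of faces of the dual polyhedron must vanish. For $m\le5$ and every $k$ we give a purely combinatorial classification, with no regularity assumption. When $m$ is unbounded, we prove that both the recognition of thin regular triangulations from their heights and Arnold's monotonicity problem are coNP-hard. We also disprove Selyanin's thin triangulations conjecture and his $\ell_C$-positivity conjecture, and we prove the part of the latter that is needed for Newton numbers.
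\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By Kouchnirenko's theorem \cite{Kou76}, the Milnor number of a non-degenerate singularity with a convenient Newton polyhedron $\Gamma_+\subset\R^n_{\ge0}$ equals the \emph{Newton number} $\nu(\Gamma_-)$. This is the alternating sum of the lattice volumes of the coordinate sections of $\Gamma_-=\R^n_{\ge0}\setminus\Gamma_+$. \emph{Arnold's monotonicity problem} (\cite[1982-16]{Ar}, in the form of \cite{BKW19,Sel24}) asks when adding a lattice point $G$ to $\Gamma_+$ leaves this number unchanged.

Selyanin \cite{Sel24} wrote the Newton number as a sum of non-negative terms. Each term is a count of lattice points multiplied by $\ell(\Sigma;1)$, where $\ell(\Sigma;t)$ is the local $h$-polynomial of a triangulation $\Sigma$ of a cone $\R^m_{\ge0}\oplus\R^k$. The same polynomials enter the formulas for the monodromy operator \cite{Stap17}, and their vanishing is a central issue in the work of Larson, Payne and Stapledon on the monodromy conjecture \cite{LPS22}. A triangulation with $\ell(\Sigma;t)=0$ is called \emph{thin}.

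\begin{problem}[{\cite[Ch.~11, \S4]{GKZ94}, \cite[Problem 4.13]{Stan92}}]\label{prob}
Describe the thin triangulations of the cones $\R^m_{\ge0}\oplus\R^k$.
\end{problem}

Gelfand, Kapranov and Zelevinsky posed the problem for regular triangulations, and Stanley posed it for $k=0$. Classifications are known for $m\le1$ and for $(m,k)=(2,0),(2,1),(3,0),(4,0)$, see \cite{GKZ94,dMGP20} and the summary in \cite{Sel24}. An answer for $(2,2)$ and $(3,1)$ is conjectured in \cite{Sel24}. Necessary conditions in arbitrary dimension are proved in \cite{LPS22,LPS23}. The analogous problem for convex lattice polytopes with zero Newton number is solved in \cite{Sel25}.

This paper contains the following results (see \S\ref{sec:main} for the statements).
\begin{itemize}
\item Theorem \ref{thm:links}: a non-negative formula for $\ell(\Sigma;t)$, which reduces Problem \ref{prob} to $k=0$.
\item Theorem \ref{thm:self}: a local criterion for a regular triangulation to be thin, in arbitrary dimension.
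\item Theorem \ref{thm:class}: a combinatorial sufficient condition in arbitrary dimension, which gives the complete classification for $m\le5$ and every $k$.
\item Theorem \ref{thm:hard}: coNP-hardness of Problem \ref{prob} and of Arnold's monotonicity problem.
\end{itemize}
Two conjectures of \cite{Sel24} are disproved in Examples \ref{ex:sticky} and \ref{ex:conical}.

We do not obtain a purely combinatorial classification for $m\ge6$. In that range our necessary and sufficient condition involves volumes and applies only to regular triangulations.

\subsection{Thin triangulations in arbitrary dimension}

A regular triangulation of $\R^d_{\ge0}$ is the normal fan of a simple polyhedron $P$ with recession cone $\R^d_{\ge0}$. A bounded face $Q$ of codimension $s$ lies on $s$ facets of $P$. Push these facets inwards, and differentiate the volume of $Q$ once with respect to each of the $s$ displacements. We call the result the \emph{self-intersection} of $Q$.

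\medskip
\noindent\textbf{Theorem \ref{thm:self}} (Self-intersection criterion). The triangulation is thin if and only if every maximal bounded face of $P$ has zero self-intersection.
\medskip

Thus thinness can be tested on one face at a time, using only the faces of $P$ that meet it. No cancellation between different faces has to be taken into account.

\subsection{Cones with at most five facets}

Theorem \ref{thm:links} attaches to $\Sigma$ a collection of triangulations of orthants $\R^d_{\ge0}$ with $d\le m$, the links of its minimal $V$-cones. The triangulation $\Sigma$ is thin exactly when all these links are. For $m\le5$ the answer for a link is as follows.
\begin{itemize}
\item $d=0$: it is never thin.
\item $d=1$: it is always thin.
\item $d=2,3$: it is thin if and only if it has no interior ray.
\item $d=4,5$: it is thin if and only if it has no interior ray and every cone containing a two-dimensional interior cone is a $U$-pyramid (Definition \ref{def:U}).
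\end{itemize}
The dimension $m+k$ plays no role in this list.

\section{Preliminaries}

\subsection{Triangulations and local $h$-polynomials}

Let $C=\R^m_{\ge0}\oplus\R^k$, $n=m+k$ and $[m]=\{1,\dots,m\}$. The faces of $C$ are $C_S=\R^S_{\ge0}\oplus\R^k$ for $S\subset[m]$. A \emph{triangulation} of $C$ is a simplicial fan $\Sigma$ with support $C$. Its restriction to $C_S$ is denoted by $\Sigma_S$.

We choose a generator on each ray and identify a cone $F\in\Sigma$ with its set of generators, so that $|F|=\dim F$. Put
$$\sigma(w)=\{i\in[m]:w_i>0\},\qquad \sigma(F)=\bigcup_{w\in F}\sigma(w),\qquad e(F)=|\sigma(F)|+k-|F|.$$
The cone $F$ is \emph{interior} if $\sigma(F)=[m]$. The $h$-polynomial and the local $h$-polynomial are
$$h(\Sigma;t)=\sum_{F\in\Sigma}t^{|F|}(1-t)^{n-|F|},\qquad
\ell(\Sigma;t)=\sum_{S\subset[m]}(-1)^{m-|S|}h(\Sigma_S;t)=\sum_j\ell_jt^j .$$
Equivalently,
\begin{equation}\label{eq:excess}
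\ell(\Sigma;t)=\sum_{F\in\Sigma}(-1)^{n-|F|}\,t^{\,n-e(F)}(t-1)^{e(F)} .
\end{equation}
The coefficients $\ell_j$ are non-negative. For $m\ge2$, the coefficient $\ell_1$ is the number of interior rays (see \cite{Stan92,KS16}).

A triangulation is \emph{regular} if it is the inner normal fan of a simple polyhedron
$$P(\psi)=\{v\in\R^n:\ \langle w,v\rangle\ge\psi(w)\text{ for all generators }w\}.$$
We write $Q_F(\psi)$ for the face dual to $F$. It is bounded exactly when $F$ is interior.

\subsection{$V$-cones and $U$-pyramids}

\begin{definition}[\cite{Sel24}]
A cone $T\in\Sigma$ is a \emph{$V$-cone} if $e(T)=0$, that is, if $T$ has the same linear span as a face of $C$. It is a \emph{$V_{\min}$-cone} if moreover none of its proper faces is a $V$-cone.
\end{definition}

The intersection of two $V$-faces of a simplicial cone is a $V$-face. Hence every $V$-cone contains exactly one $V_{\min}$-cone.

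For a $V$-cone $T$, project the cones containing $T$ along the span of $T$. This gives a triangulation $\Sigma/T$ of the orthant $\R^{[m]\setminus\sigma(T)}_{\ge0}$, the \emph{link} of $T$. If $\Sigma$ is regular, then so is $\Sigma/T$, because it is the normal fan of $Q_T(\psi)$.

\begin{definition}[\cite{LPS22,LPS23}]\label{def:U}
Let $H$ be an interior cone. An index $i\in[m]$ is \emph{private} to $w\in H$ if $w$ is the only generator of $H$ with $w_i>0$. A generator with a private index is an \emph{apex} of $H$. The cone $H$ is a \emph{$U$-pyramid} if some generator of $H$ has exactly one private index.
\end{definition}

The \emph{internal edge graph} of a triangulation of $\R^d_{\ge0}$ has the two-dimensional interior cones as edges and their generators as vertices.

\begin{claim}[{\cite[Theorem 1.3]{dMGP20}}]\label{cl:forest}
Let $d\ge4$, and let $\Sigma$ be a triangulation of $\R^d_{\ge0}$ with $\ell_1=\ell_2=0$. Then every component of the internal edge graph is a tree with exactly one vertex $w$ such that $|\sigma(w)|\le d-2$.
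\end{claim}

\subsection{Face rings}

The face ring $\R[\Sigma]$ has one variable $x_w$ for each generator $w$. Its relations are $x_F:=\prod_{w\in F}x_w=0$ for all $F\notin\Sigma$. A monomial is \emph{interior} if its support is an interior cone. Put $\theta_i=\sum_w w_ix_w$ and $A(\Sigma)=\R[\Sigma]/(\theta_1,\dots,\theta_n)$.

\begin{claim}[{\cite[Theorem 4.6]{Stan92}}]\label{cl:stanley}
For a triangulation $\Sigma$ of an orthant, $A(\Sigma)$ has Hilbert series $h(\Sigma;t)$. The subspace of $A(\Sigma)$ spanned by the interior monomials has Hilbert series $\ell(\Sigma;t)$.
\end{claim}

\begin{claim}[see \cite{Ful93,McM93,Tim99}]\label{cl:hodge}
Let $\Delta$ be a complete simplicial fan in $\R^d$, and let $A=A(\Delta)$.
\begin{enumerate}
\item The dimension of $A$ is the number of maximal cones of $\Delta$. There is a degree map $\deg:A^d\to\R$ for which the pairing $\deg(uv)$ is non-degenerate. If $\Delta$ is rational, then $A$ is the real cohomology ring of its toric variety, and $x_F$ is a positive multiple of the class of the orbit closure of $F$.
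\item Suppose $\Delta$ is the normal fan of a polytope $P(\psi)$, and put $\omega=-\sum_w\psi(w)x_w$. Then $\vol Q_F(\psi)=c_F\deg(x_F\,\omega^{d-|F|})$, where $c_F>0$ does not depend on $\psi$.
\item (Hodge--Riemann relations) In the situation of (2), let $s\le d/2$, $0\ne u\in A^s$ and $\omega^{d-2s+1}u=0$. Then $(-1)^s\deg(u^2\omega^{d-2s})>0$.
\end{enumerate}
\end{claim}

\section{Main results}\label{sec:main}

\begin{theorem}[Links-formula for the local $h$-polynomial]\label{thm:links}
Let $\Sigma$ be a triangulation of $\R^m_{\ge0}\oplus\R^k$. Then
$$\ell(\Sigma;t)=\sum_{T\in\Sigma\ \text{is}\ V_{\min}}t^{\ind(T)}\,\ell(\Sigma/T;t),$$
where the integers $\ind(T)\ge0$ are given by Definition \ref{def:ind}. In particular, $\Sigma$ is thin if and only if the links of all its $V_{\min}$-cones are thin.
\end{theorem}

It therefore suffices to treat orthants.

\begin{definition}
Let the normal fan $\Sigma$ of $P(\psi)$ be a triangulation of $\R^d_{\ge0}$. The \emph{self-intersection} of an interior cone $F$ is
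$$I(F)=\Big(\prod_{w\in F}\frac{\partial}{\partial\psi(w)}\Big)\vol Q_F(\psi),$$
where $\vol$ is the $(d-|F|)$-dimensional volume.
\end{definition}

Near a given $\psi$ this volume is a polynomial of degree $d-|F|$. So $I(F)=0$ when $|F|>d/2$.

\begin{theorem}[Self-intersection criterion]\label{thm:self}
Let $\Sigma$ be a regular triangulation of $\R^d_{\ge0}$.
\begin{enumerate}
\item $\Sigma$ is thin if and only if $I(F)=0$ for every inclusion-minimal interior cone $F$.
\item Suppose $\Sigma$ is not thin, and let $s$ be the least index with $\ell_s\ne0$. Then $s$ is the least dimension of a minimal interior cone with $I(F)\neq0$. Moreover $I(F)\ge0$ for all interior cones of dimension $s$.
\end{enumerate}
\end{theorem}

\begin{definition}
An interior cone $F$ of a triangulation of $\R^d_{\ge0}$ is \emph{small} if $|F|\le d/2$. The triangulation is \emph{pyramidal} if every cone containing a small interior cone is a $U$-pyramid.
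\end{definition}

For $d=0$ the zero cone is small and is not a $U$-pyramid, so the triangulation is not pyramidal. This agrees with $\ell=1$.

\begin{theorem}[Classification]\label{thm:class}
Let $\Sigma$ be any triangulation of $\R^m_{\ge0}\oplus\R^k$.
\begin{enumerate}
\item If the links of all $V_{\min}$-cones of $\Sigma$ are pyramidal, then $\Sigma$ is thin.
\item The converse holds if $m\le5$. It also holds for every $m$ if $|\sigma(w)|\le2$ for all generators $w$.
\item For every $m\ge6$ there is a thin triangulation of $\R^m_{\ge0}$ that is not pyramidal.
\end{enumerate}
\end{theorem}

In the last theorem the dimension is part of the input, and rational numbers are written in binary.

\begin{theorem}[Hardness]\label{thm:hard}\
\begin{enumerate}
\item Given the inequalities of a simple polyhedron whose normal fan $\Sigma$ triangulates $\R^m_{\ge0}\oplus\R^k$, it is coNP-hard to decide whether $\Sigma$ is thin, and $\#$P-hard to compute $\ell(\Sigma;1)$. Both statements remain true for $k=0$.
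\item Given monomials spanning a convenient Newton polyhedron, and a lattice point $G$, it is coNP-hard to decide whether adding $G$ preserves the Newton number. This remains true if all monomials have degree $4$ or $5$ and $G$ lies on a coordinate axis.
\end{enumerate}
\end{theorem}

\begin{remark}
In the known classifications \cite{BKW19,Sel25}, a Newton number is preserved, or vanishes, because of a single pyramid or Cayley structure. By Theorem \ref{thm:hard}, unless $\mathrm{NP}=\mathrm{coNP}$, no structure that has polynomial size and can be checked in polynomial time accounts for all solutions of Arnold's problem. The same holds for thin regular triangulations.
\end{remark}

\section{Links-formula for the local $h$-polynomial}

Selyanin \cite{Sel24}, following Furuya \cite{Fur04}, groups simplices by their $V_{\min}$-faces in order to decompose Newton numbers. We apply this grouping to cones and keep track of the grading.

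\subsection{General position}

Move each generator slightly inside the relative interior of the smallest face of $C$ containing it. The result is again a triangulation of $C$, with the same simplicial complex and the same sets $\sigma(w)$. So in the proofs of Theorems \ref{thm:links} and \ref{thm:class} we may assume that $\Sigma$ is rational and \emph{in general position}. This means that, in the matrix formed by the first $m$ coordinates of the generators, a minor vanishes only if the pattern of zeros forces it to.

\begin{lemma}\label{lem:generic}
Let $\Sigma$ be in general position, and let $T$ be a $V_{\min}$-cone. Then $\R^k$ is not contained in the span of a proper face of $T$.
\end{lemma}

\begin{proof}
Suppose the span of $T'\subset T$ contains $\R^k$. Then the projection of $T'$ to $\R^m$ has rank $|T'|-k$. By general position and the Frobenius--K\"onig theorem, this rank equals $|\sigma(W)|+|T'\setminus W|$ for some $W\subset T'$. Hence $|W|=|\sigma(W)|+k$, so $W$ is a $V$-cone. Therefore $W=T'=T$.
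\end{proof}

\begin{definition}\label{def:ind}
Using Lemma \ref{lem:generic}, fix $\xi\in\R^k$ such that, for every $V_{\min}$-cone $T$, all coefficients of $\xi$ in the basis $T$ are non-zero. Let $\ind(T)$ be the number of negative coefficients.
\end{definition}

\subsection{Proof of Theorem \ref{thm:links}}

Let $\zeta$ be a generic vector in the relative interior of $C_S$. For a maximal cone $G\in\Sigma_S$, let $N(G)\subset G$ be the set of generators with a negative coefficient in the expansion of $\zeta$.

Push a relative interior point of a cone $F\in\Sigma_S$ slightly in the direction $\zeta$. It enters the interior of exactly one maximal cone $G$, and this cone is characterized by $N(G)\subset F\subset G$. So the intervals $[N(G),G]$ partition $\Sigma_S$. This gives the standard formula
\begin{equation}\label{eq:index}
h(\Sigma_S;t)=\sum_G t^{|N(G)|}.
\end{equation}

Take $\zeta=\xi+\varepsilon\eta$, where $\eta\in\R^S_{>0}$ is generic and $\varepsilon>0$ is small. Let $T$ be the $V_{\min}$-face of $G$. On $T$, the coefficients of $\zeta$ have the same signs as those of $\xi$. On $G\setminus T$, they are $\varepsilon$ times the coefficients of the projection of $\eta$ to $\R^{S\setminus\sigma(T)}$ in the basis given by the projection of $G\setminus T$. Applying \eqref{eq:index} to $\Sigma_S$ and to the links, we get
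$$h(\Sigma_S;t)=\sum_{\substack{T\ \text{is}\ V_{\min}\\ \sigma(T)\subset S}}t^{\ind(T)}\,h\big((\Sigma/T)_{S\setminus\sigma(T)};t\big).$$
Multiplying by $(-1)^{m-|S|}$ and summing over $S$ proves the formula. The last assertion follows because each $\ell(\Sigma/T;t)$ has non-negative coefficients. \qed

\subsection{The $\ell_C$-positivity conjecture}

Let $\Sigma$ be a simplicial fan of pure dimension $n$ whose support is contained in $C$. Let $\Sigma_{\mathrm{int}}$ be the set of cones that do not lie in the boundary of the support, taken in the topology of $C$. In \cite{Sel24} the fan is called \emph{sticky} if all its $V$-cones belong to $\Sigma_{\mathrm{int}}$. The polynomial $\ell_C(\Sigma;t)$ is defined there by summing \eqref{eq:excess} over $\Sigma_{\mathrm{int}}$.

A sticky fan is \emph{strongly contractible} if the following holds for every $F\in\Sigma_{\mathrm{int}}$ and every face of $C$ containing $F$: the open star of $F$ meets the relative interior of that face in a non-empty, open and contractible set. The $\ell_C$-positivity conjecture of \cite{Sel24} states that for such fans $\ell_C(\Sigma;t)$ has non-negative coefficients.

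\begin{ex}\label{ex:sticky}
Let $C=\R^3$. Take the fan over the boundary of the icosahedron, and remove three maximal cones no two of which share a ray. The result is sticky and strongly contractible. The set $\Sigma_{\mathrm{int}}$ consists of $17$ maximal cones, $21$ two-dimensional cones and $3$ rays. Hence
$$\ell_C(\Sigma;t)=17t^3+21t^2(1-t)+3t(1-t)^2=3t+15t^2-t^3,$$
and the conjecture is false.
\end{ex}

Only the value at $t=1$ enters the formulas for Newton numbers in \cite{Sel24}. This value is always non-negative.

\begin{cor}
For every sticky fan, $\ell_C(\Sigma;1)=\sum_{T\ \text{is}\ V_{\min}}\ell(\Sigma/T;1)\ge0$.
\end{cor}

\begin{proof}
By \eqref{eq:excess}, $\ell_C(\Sigma;1)$ is the sum of $(-1)^{n-|F|}$ over all $V$-cones $F$. Group these cones by their $V_{\min}$-faces $T$. Since $T\in\Sigma_{\mathrm{int}}$, the link $\Sigma/T$ triangulates a whole orthant. Its $V$-cones correspond to the $V$-cones of $\Sigma$ containing $T$, so the group of $T$ contributes $\ell(\Sigma/T;1)$.
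\end{proof}

\section{Thin triangulations in arbitrary dimension}

Throughout this section $\Sigma$ is a triangulation of $\R^d_{\ge0}$. We construct a module with Hilbert series $\ell(\Sigma;t)$ and a non-degenerate pairing. Such a pairing goes back to Stanley \cite{Stan92}; see also \cite{LS25}. Its positivity for regular triangulations is an instance of the relative Hodge--Riemann relations (compare \cite{dCM05,Kar19}), and we include a short proof. The cohomology of toric varieties is used to prove non-vanishing of $\ell$ in \cite{LPS22}.

\subsection{The local module}

Let $\hS$ be the complete simplicial fan in $\R^d$ with cones $F\cup\{-e_i:i\in J\}$, where $F\in\Sigma$ and $J\cap\sigma(F)=\varnothing$. Put $A=A(\hS)$, and let $y_i$ be the variable of $-e_i$. In $A$ we have
$$y_i=\sum_{w\in\Sigma}w_ix_w,\qquad y_ix_w=0\ \text{ for } i\in\sigma(w),$$
and hence $y_i^2=0$. Also $A/(y_1,\dots,y_d)=A(\Sigma)$.

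Define graded $A$-modules by $M_0=A$ and
$$M_j=\ker(y_j\colon M_{j-1}\to M_{j-1})\,/\,y_jM_{j-1},\qquad M=M_d .$$
The kernel and the image of a self-adjoint operator are orthogonal complements of each other. So, by induction, the pairing $\deg(uv)$ induces a non-degenerate $A$-invariant pairing $\langle\cdot,\cdot\rangle$ on each $M_j$. It pairs degree $s$ with degree $d-s$. An interior monomial of $\Sigma$ is annihilated by all the $y_i$, so it defines an element of $M$.

\begin{lemma}\label{lem:module}
The module $M$ has Hilbert series $\ell(\Sigma;t)$ and is spanned by interior monomials. In particular, it is generated over $A$ by the elements $x_F$, where $F$ is a minimal interior cone.
\end{lemma}

\begin{proof}
For each $S\subset[d]$, choose a set $B_S$ of interior monomials of $\Sigma_S$ that is a basis of the span of all interior monomials in $A(\Sigma_S)$. By Claim \ref{cl:stanley}, $B_S$ is counted by $\ell(\Sigma_S;t)$.

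The union of the sets $B_S$ is linearly independent in $A(\Sigma)$. Indeed, given a non-trivial relation, choose an inclusion-minimal $S$ that occurs in it. The restriction $A(\Sigma)\to A(\Sigma_S)$ kills $B_{S'}$ for $S'\not\subset S$, so it leaves a non-trivial relation on $B_S$, which is impossible. Since $\sum_S\ell(\Sigma_S;t)=h(\Sigma;t)$, the union is a basis of $A(\Sigma)$.

By Nakayama's lemma, $A$ is spanned by the products $b\prod_{i\in J}y_i$ with $b\in B_S$. Such a product vanishes unless $J\cap S=\varnothing$. The number of remaining products is
$$\sum_S2^{d-|S|}\ell(\Sigma_S;1)=\sum_Sh(\Sigma_S;1).$$
This is the number of maximal cones of $\hS$, which equals $\dim A$. So these products form a basis of $A$.

Consequently, as a module over $\R[y_1,\dots,y_d]$, the ring $A$ is a direct sum with one summand for each $b\in B_S$. That summand is $\bigotimes_{i\notin S}\R[y_i]/(y_i^2)$, with $y_i$ acting as zero for $i\in S$. Passing from $M_{j-1}$ to $M_j$ deletes exactly the summands with $j\notin S$. Hence $B_{[d]}$ is a basis of $M$.
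\end{proof}

\subsection{Proof of the Self-intersection criterion}

Let $\Sigma$ be the normal fan of $P(\psi)$. For large $N$, the fan $\hS$ is the normal fan of the polytope $P(\psi)\cap\{v_1,\dots,v_d\le N\}$. The bounded faces of $P(\psi)$ are faces of this polytope. Let $\omega=-\sum_w\psi(w)x_w+N\sum_iy_i$.

For $s\le d/2$ and $u\in M_j^s$, put $q(u)=(-1)^s\langle u,\omega^{d-2s}u\rangle$. Call $u$ \emph{primitive} if $\omega^{d-2s+1}u=0$.

\begin{lemma}\label{lem:HR}
For every $j$, we have $q(u)>0$ for all non-zero primitive $u\in M_j^s$.
\end{lemma}

\begin{proof}
For $j=0$ this is Claim \ref{cl:hodge}(3). Assume it for $K=M_{j-1}$, and write $y=y_j$. We first show that
\begin{equation}\label{eq:HL}
\omega^{d-2s+1}\colon\ yK^{s-1}\longrightarrow yK^{d-s}
\end{equation}
is bijective. An element $yu'$ of the kernel is primitive, and $q(yu')=0$ because $y^2=0$. So $yu'=0$, and the map is injective. The two spaces have the same dimension, because $y\colon K^{s-1}\to K^s$ is adjoint to $y\colon K^{d-s}\to K^{d-s+1}$.

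Now let $u\in K^s$ with $yu=0$ represent a non-zero primitive element of $M_j$. Then $\omega^{d-2s+1}u\in yK^{d-s}$. By \eqref{eq:HL} there is $u'\in K^{s-1}$ such that $u-yu'$ is primitive in $K$. This element is non-zero, so $q(u)=q(u-yu')>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:self}]
Let $F$ be an interior cone with $|F|\le d/2$. We have $\partial\omega/\partial\psi(w)=-x_w$. Differentiating the formula of Claim \ref{cl:hodge}(2) gives
\begin{equation}\label{eq:I}
I(F)=c'_F\,(-1)^{|F|}\deg\big(x_F^2\,\omega^{d-2|F|}\big)=c'_F\,q(x_F),\qquad c'_F>0,
\end{equation}
where $q$ is computed in $M$. If $\Sigma$ is thin, then $M=0$ by Lemma \ref{lem:module}, and all $I(F)$ vanish.

Otherwise, let $s$ be the least degree with $M^s\ne0$. By duality, $s\le d/2$ and $M^{d-s+1}=0$. So every element of $M^s$ is primitive. If $|F|<s$, then $x_F=0$ in $M$, and $I(F)=0$. If $|F|=s$, then Lemma \ref{lem:HR} and \eqref{eq:I} give $I(F)\ge0$, with equality only when $x_F=0$ in $M$.

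By Lemma \ref{lem:module}, $M^s$ is spanned by the elements $x_F$ with $F$ minimal interior and $|F|=s$. At least one of them is non-zero, and for it $I(F)>0$. This proves both parts.
\end{proof}

\subsection{Pyramidal triangulations are thin}

Here $\Sigma$ is rational, with primitive integer generators, and need not be regular.

\begin{lemma}[Vanishing lemma]\label{lem:vanish}
Let $H$ be an interior cone, and let $H^a$ be the set of its apexes. If every cone of $\Sigma$ containing $H$ is a $U$-pyramid, then $x_H\,x_{H^a}=0$ in $A$.
\end{lemma}

\begin{proof}
Let $X$ be the toric variety of $\Sigma$, an open subset of the toric variety of $\hS$. Let $D_w$ be its invariant divisors. The coordinate characters $z_1,\dots,z_d$ are regular on $X$, and $z_i$ has divisor $\sum_ww_iD_w$. Since $H$ is interior, its orbit closure $Y\subset X$ is compact.

Choose a sufficiently divisible integer $r>0$. Let $i$ be private to $w$ in $H$. Then $z_i^{\,r/w_i}$ is a section of the line bundle $L_w=\mathcal O(-rD_w)$, and its zero divisor is $(r/w_i)\sum_{u\ne w}u_iD_u$. On the orbit of a cone $H'\supset H$, this section is nowhere zero if $i$ is still private to $w$ in $H'$. Otherwise it vanishes identically on that orbit. For $w\in H^a$ put
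$$g_w=\sum_{i\ \text{private to}\ w\ \text{in}\ H}z_i^{\,r/w_i}.$$

Let $H'\supset H$. By assumption, some $w\in H'$ has exactly one private index in $H'$. Since $H$ is interior, $w$ belongs to $H$, and this index is private to $w$ in $H$. So exactly one term of $g_w$ is non-zero on the orbit of $H'$, and $g_w$ has no zeros on that orbit.

These orbits cover $Y$. Hence $(g_w)_{w\in H^a}$ is a nowhere vanishing section of $\bigoplus_{w\in H^a}L_w|_Y$, and the top Chern class of this bundle is zero. That class is a non-zero multiple of the restriction of $x_{H^a}$ to $Y$. Therefore $x_Hx_{H^a}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(1)]
By Theorem \ref{thm:links}, it suffices to show that a pyramidal triangulation $\Sigma$ of $\R^d_{\ge0}$ is thin. Let $F$ be a small interior cone, and let $F'$ be any interior cone. We claim that $x_Fx_{F'}=0$ in $A$.

This is clear if $H=F\cup F'$ is not a cone. If it is a cone, then each apex of $H$ belongs to both $F$ and $F'$, because both are interior. So $x_Fx_{F'}$ is divisible by $x_Hx_{H^a}$, which vanishes by Lemma \ref{lem:vanish}.

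By Lemma \ref{lem:module}, $x_F$ is then orthogonal to all of $M$, so $x_F=0$ in $M$. The same lemma now gives $M^j=0$ for $j\le d/2$. By duality $M=0$.
\end{proof}

\section{Cones with at most five facets}

\subsection{Proof of Theorem \ref{thm:class}(2) and (3)}

For (2), by Theorem \ref{thm:links}, it suffices to consider a thin triangulation $\Sigma$ of $\R^d_{\ge0}$ and show that it is pyramidal. Here either $d\le5$, or $|\sigma(w)|\le2$ for all $w$.

\begin{enumerate}
\item \emph{The case $d\le3$.} For $d=0$ there is no thin triangulation. For $d=1$ there is no small interior cone. For $d=2,3$ a small interior cone is an interior ray, and there is none because $\ell_1=0$.

\item \emph{The case $d=4,5$.} Again there is no interior ray. By Claim \ref{cl:forest}, the internal edge graph is a forest. Root each tree at its unique vertex with $|\sigma(w)|\le d-2$.

Let $H$ be a cone containing an edge of this forest. Among the endpoints of such edges inside $H$, choose a vertex $u$ farthest from the root of its tree. Then $u$ is not a root, and its only neighbour in $H$ is its parent $w$. We have $\sigma(u)=[d]\setminus\{i\}$ for some $i$.

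The neighbours of $u$ in $H$ are exactly the generators of $H$ with positive $i$-th coordinate. So $i$ is private to $w$. No other index is private to $w$, since all other indices lie in $\sigma(u)$. Thus $H$ is a $U$-pyramid.

\item \emph{The case $|\sigma(w)|\le2$ for all $w$} (compare the semi-small example in \cite{LS25}). Here $e(F)\le|\sigma(F)|/2\le d/2$. Moreover $e(F)=d/2$ holds exactly for the small interior cones. By \eqref{eq:excess}, their number is the coefficient of $t^{d/2}$ in $\ell(\Sigma;t)$. So a thin triangulation has none.
\end{enumerate}

For (3), take the \emph{triforce}, which is the triangulation of $\R^3_{\ge0}$ into four cones whose central cone is generated by $a=(0,1,1)$, $b=(1,0,1)$ and $c=(1,1,0)$. It is thin. Take also the star subdivision of $\R^{m-3}_{\ge0}$ at $p=(1,\dots,1)$. The local $h$-polynomial is multiplicative, so the product of these two fans is thin.

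The cone $\{a,b,c,p\}$ contains the interior cone $\{a,b,p\}$, which is small for $m\ge6$. Its only apex is $p$, and $p$ has $m-3>1$ private indices. So the product is not pyramidal. \qed

\begin{remark}
Suppose the point $G$ in Arnold's problem has at most five zero coordinates. Then the Thin criterion of \cite{Sel24} involves only triangulations of cones $\R^m_{\ge0}\oplus\R^k$ with $m\le5$. Theorem \ref{thm:class} makes that criterion explicit for such $G$, in any number of variables.
\end{remark}

\subsection{The thin triangulations conjecture}

In \cite{Sel24} a triangulation of $\R^m_{\ge0}\oplus\R^k$ is called \emph{trivial} if it is the sum of an $m$-dimensional simplicial cone and a complete fan in $\R^k$. A \emph{facet refinement} subdivides one maximal cone and leaves all other maximal cones unchanged. The thin triangulations conjecture of \cite{Sel24} concerns $(m,k)=(2,2)$ and $(3,1)$. It states that every thin triangulation arises from a trivial one by facet refinements of a special kind, called conical.

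\begin{ex}\label{ex:conical}
Let $a_1,a_2,a_3$ span $\R^2$ and have sum zero. In $\R^2_{\ge0}\oplus\R^2$ put
$$a_j=(0,0;a_j),\qquad p_j=(1,0;-a_j),\qquad b=(0,1;0).$$
The points $a_j$ and $p_j$ span an octahedron in which $a_j$ is opposite to $p_j$. The origin lies inside its facet $a_1a_2a_3$. The cones over the other seven facets triangulate the face $C_{\{1\}}$. Adding $b$ to each of them gives a triangulation $\Sigma$ of $\R^2_{\ge0}\oplus\R^2$. It is thin, because $h(\Sigma_{S\cup\{2\}};t)=h(\Sigma_S;t)$ for $S\subset\{1\}$.

A trivial triangulation has a two-dimensional interior cone $E$ and at least three cones $E\cup\{a\}$ with $a\in\R^2$. Each of these is interior of codimension one, so it lies in two maximal cones. It therefore survives any sequence of facet refinements.

In $\Sigma$, the two-dimensional interior cones are $\{p_j,b\}$, and each of them is joined to only two rays in $\R^2$. So $\Sigma$ cannot be obtained from a trivial triangulation by facet refinements of any kind, and the conjecture is false.
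\end{ex}

\section{Unbounded dimension}

Fix a Boolean formula $\Phi$ in conjunctive normal form with variables $u_1,\dots,u_m$, in which every clause involves three distinct variables. Deciding that $\Phi$ is unsatisfiable is coNP-complete, and counting its satisfying assignments is $\#$P-complete.

\subsection{Proof of Theorem \ref{thm:hard}(1)}

Represent the literals by the functions $u_i$ and $1-u_i$. Let $Q\subset\R^m$ be the polytope on which $-\frac12\le u_i\le\frac32$ and the sum of the literals of each clause is at least $\frac12$. It contains $(\frac12,\dots,\frac12)$ in its interior, and $Q\cap\{0,1\}^m$ is the set of satisfying assignments.

Perturb the constant terms of these inequalities by successive powers of a small number of polynomial bit length. This does not change $Q\cap\{0,1\}^m$. After the perturbation, the bounding hyperplanes of $Q$ and the hyperplanes $u_i\in\{0,1\}$ meet transversally. Put
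$$P=\{(v,u)\in\R^m\oplus\R^m:\ u\in Q,\ \ v_i\ge-u_i,\ \ v_i\ge0,\ \ v_i\ge u_i-1\}.$$
This polyhedron is simple, and its normal fan $\Sigma$ triangulates $\R^m_{\ge0}\oplus\R^m$.

The maximal cones of $\Sigma_S$ correspond to the vertices of the subdivision of $Q$ by the hyperplanes $u_i\in\{0,1\}$ with $i\in S$. For a vertex $u$ of the subdivision with $S=[m]$, let $S(u)=\{i:u_i\in\{0,1\}\}$. By transversality, $u$ is a vertex of the subdivision for $S$ exactly when $S\supset S(u)$. Hence
$$\ell(\Sigma;1)=\sum_u\ \sum_{S\supset S(u)}(-1)^{m-|S|}=|Q\cap\{0,1\}^m| .$$
This proves both hardness statements for $k=m$.

We now pass to $k=0$. Identify the space of the variables $u$ with the hyperplane $\sum_jz_j=0$ in $\R^{m+1}$. Extend each inequality of $P$ to $\R^m\oplus\R^{m+1}$. By adding a multiple of $\sum_jz_j$ where necessary, we may assume that all its coefficients are non-negative. Add the inequalities $\sum_jz_j\ge0$ and $z_j\ge-N$, with $N$ large.

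The resulting polyhedron $P_1$ has the orthant as its recession cone, has $P$ as a facet, and is simple along that facet. A further perturbation of the constant terms makes $P_1$ simple without changing the normal fan of this facet.

Let $P_2=P_1\times\R_{\ge0}$, with new coordinate $z_0$. Its normal fan $\Sigma_2$ is thin, by multiplicativity. Let $E$ be the cone dual to the face $\{\sum_{j\ge1}z_j=0,\ z_0=0\}$. Projecting the cones containing $E$ along $E$ gives $\Sigma$.

Finally, cut $P_2$ by $z_0+\sum_{j\ge1}z_j\ge\varepsilon$, with $\varepsilon>0$ small. The new normal fan $\Sigma_3$ is the star subdivision of $\Sigma_2$ at $E$. Subdividing a two-dimensional cone increases the $h$-polynomial by $t$ times the $h$-polynomial of its link. Applying this on each face of the orthant containing $E$, we get
$$\ell(\Sigma_3;t)=\ell(\Sigma_2;t)+t\,\ell(\Sigma;t)=t\,\ell(\Sigma;t).$$
All numbers in the construction can be chosen of polynomial bit length. \qed

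\subsection{Proof of Theorem \ref{thm:hard}(2)}

We use Kouchnirenko's criterion for isolated singularities.

\begin{claim}[see {\cite[Theorem 2.2]{HK12}}]\label{cl:isolated}
A generic homogeneous polynomial with a given set of monomials has an isolated singularity at the origin if and only if, for every non-empty set $J$ of variables, one of the following holds:
\begin{enumerate}
\item[(a)] some monomial involves only variables from $J$;
\item[(b)] there are at least $|J|$ distinct variables $z\notin J$ such that some monomial is the product of $z$ and a monomial in the variables from $J$.
\end{enumerate}
\end{claim}

Let $\Phi$ have $c$ clauses. Take a variable $x_0$, a variable $y_j$ for each clause $j$, and a variable $x_a$ for each occurrence $a$ of a literal. Let $j(a)$ be the clause containing $a$. Two occurrences \emph{conflict} if they lie in the same clause or are negations of each other. Then $\Phi$ is satisfiable exactly when there are $c$ pairwise non-conflicting occurrences.

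Let $f$ be a generic quartic with the monomials
$$y_j^4,\qquad x_0^3y_j,\qquad x_a^3y_{j(a)},\qquad x_a^2x_b^2\ \text{ for conflicting } a,b .$$
A set $J$ violates (a) exactly when it consists of pairwise non-conflicting variables $x_a$, possibly together with $x_0$. If $x_0\notin J$, then the variables $y_{j(a)}$ are distinct, and (b) holds. If $x_0\in J$, then the variables available in (b) are exactly $y_1,\dots,y_c$, so (b) fails exactly when $|J|=c+1$.

Thus $f$ has an isolated singularity if and only if $\Phi$ is unsatisfiable. After adding the monomial $x_0^4$, the generic quartic has an isolated singularity for every $\Phi$.

Let $\Gamma_+$ be the Newton polyhedron spanned by the monomials of $f$ together with $x_0^5$ and all $x_a^5$. It is convenient. Let $G$ be the exponent of $x_0^4$, and let $n$ be the number of variables.

An isolated singularity of multiplicity $4$ has Milnor number at least $3^n$, with equality if and only if its quartic part has an isolated singularity. This is the standard bound on the intersection multiplicity of the partial derivatives \cite[Corollary 12.4]{Ful98}. A generic polynomial with given monomials is non-degenerate, so Kouchnirenko's theorem applies both before and after adding $G$.

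After adding $G$, the Newton number is $3^n$. Before adding $G$, it is $3^n$ if and only if $\Phi$ is unsatisfiable. \qed

\begin{thebibliography}{xxxxxxxx}

\bibitem[Ar]{Ar} V.~I. Arnold (ed.), \emph{Arnold's problems}, Springer and Phasis, 2004.

\bibitem[BKW19]{BKW19} S. Brzostowski, T. Krasi\'nski, J. Walewska, \emph{Arnold's problem on monotonicity of the Newton number for surface singularities}, J. Math. Soc. Japan 71 (2019), 1257--1268.

\bibitem[dCM05]{dCM05} M. de Cataldo, L. Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 693--750.

\bibitem[dMGP+20]{dMGP20} A. de Moura, E. Gunther, S. Payne, J. Schuchardt, A. Stapledon, \emph{Triangulations of simplices with vanishing local $h$-polynomial}, Algebr. Comb. 3 (2020), 1417--1430. arXiv:1909.10843.

\bibitem[Ful93]{Ful93} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

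\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Fur04]{Fur04} M. Furuya, \emph{Lower bound of Newton number}, Tokyo J. Math. 27 (2004), 177--186.

\bibitem[GKZ94]{GKZ94} I.~M. Gelfand, M.~M. Kapranov, A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[HK12]{HK12} C. Hertling, R. Kurbel, \emph{On the classification of quasihomogeneous singularities}, J. Singul. 4 (2012), 131--153. arXiv:1009.0763.

\bibitem[Kar19]{Kar19} K. Karu, \emph{Relative hard Lefschetz theorem for fans}, Adv. Math. 347 (2019), 859--903.

\bibitem[KS16]{KS16} E. Katz, A. Stapledon, \emph{Local $h$-polynomials, invariants of subdivisions, and mixed Ehrhart theory}, Adv. Math. 286 (2016), 181--239.

\bibitem[Kou76]{Kou76} A. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

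\bibitem[LPS22]{LPS22} M. Larson, S. Payne, A. Stapledon, \emph{The local motivic monodromy conjecture for simplicial nondegenerate singularities}, arXiv:2209.03553.

\bibitem[LPS23]{LPS23} M. Larson, S. Payne, A. Stapledon, \emph{Resolutions of local face modules, functoriality, and vanishing of local $h$-vectors}, Algebr. Comb. 6 (2023). arXiv:2209.03543.

\bibitem[LS25]{LS25} M. Larson, A. Stapledon, \emph{Lefschetz properties of local face modules}, arXiv:2504.02038.

\bibitem[McM93]{McM93} P. McMullen, \emph{On simple polytopes}, Invent. Math. 113 (1993), 419--444.

\bibitem[Sel24]{Sel24} F. Selyanin, \emph{Arnold's monotonicity problem}, arXiv:2006.11795.

\bibitem[Sel25]{Sel25} F. Selyanin, \emph{Newton numbers, vanishing polytopes and algebraic degrees}, arXiv:2507.03661.

\bibitem[Stan92]{Stan92} R. Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. 5 (1992), 805--851.

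\bibitem[Stap17]{Stap17} A. Stapledon, \emph{Formulas for monodromy}, Res. Math. Sci. 4 (2017), Paper No. 8.

\bibitem[Tim99]{Tim99} V. Timorin, \emph{An analogue of the Hodge--Riemann relations for simple convex polytopes}, Russian Math. Surveys 54 (1999), 381--426.

\end{thebibliography}
\end{document}
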